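\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}

\title[Modular Forms and Graph Permanents]
{Modular Forms and Well-Poised Series in the Extended Graph Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crump observed at small primes that the extended graph permanents of several
$\phi^4$ graphs agree with Fourier coefficients of newforms of weights $3$ to
$6$. We prove these identities at every odd prime. The main step is an
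evaluation of the permanent on three infinite families of graphs. For the
zigzag graph of any loop order it is a single truncated very-well-poised
series divided by $p$. The circulants $C_{2m}(1,2)$ and $C_{2m}(1,m-1)$ turn
out to have the same permanent for every $m\geq3$. All three families are
governed modulo $p$ by one operator, the Funk transform on even polynomials.
We also show that the permanent of any primitive graph is congruent, up to
sign, to a Frobenius trace, and that a newform occurring in the corresponding
Galois representation has weight equal to the loop order and level a power of
two.
\end{abstract}
\maketitle

\section{Introduction}

Feynman periods are difficult to compute, and they are often studied through
arithmetic invariants of the underlying graphs. The best known of these is the
$c_2$ invariant. Brown and Schnetz found that for certain graphs of $\phi^4$
theory it matches the coefficients of a modular form \cite{BS2}, and several
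such matches have been proved \cite{BS1,Logan}. A second invariant is the graph
permanent of Crump--DeVos--Yeats \cite{CDY}, which Crump \cite{Crump} extended
to a sequence of residues, one for each odd prime. He showed that this sequence
shares the completion, twist and duality symmetries of the period. Panzer and
Yeats \cite{PY} later related both invariants to the Martin polynomial.

Crump also noticed that some of his sequences coincide, as far as he computed
them, with Fourier coefficients of newforms
\cite[\S5.2]{Crump}, \cite[\S8.2]{CrumpThesis}. In each example the weight
was the loop order of the graph and the level was a power of two. In addition,
some graphs with different periods appeared to have the same sequence, which no
symmetry of the period can explain. To our knowledge these observations have
remained numerical. Here we prove the modular identities, give an infinite
family of such coincidences, and account for the weights and levels in terms of
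Galois representations. For the zigzag graphs, whose periods were determined in
\cite{BS3}, Crump expressed the permanent as a multiple sum whose depth grows
with the loop order. We reduce it to a single sum.

Two known techniques enter the proof. The first is the diagonalization of an
operator that builds a graph one layer at a time, as done for the zigzag periods
by Derkachov--Isaev--Shumilov \cite{DIS}. Our operator is the classical Funk
transform \cite{Funk}, and its matrix belongs to the anti-triangular family
studied in \cite{OSST,BW}. The second is the comparison of a truncated
hypergeometric series with a $p$-adically close terminating one; see Long
\cite{Long} and Long--Ramakrishna \cite{LR}. We cancel the error in this
comparison by reversing the order of summation, as in
Osburn--Straub--Zudilin \cite{OSZ} and Bao \cite[\S3]{Bao}.

The modular forms themselves come from results of Stienstra--Beukers \cite{SB},
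Ahlgren \cite{Ahlgren1,Ahlgren2}, Kilbourn \cite{Kilbourn},
Frechette--Ono--Papanikolas \cite{FOP} and Osburn--Straub--Zudilin \cite{OSZ}.
Four of the six graphs in Theorem~\ref{thm:modular} can be connected with these
results by short calculations. The other two, $P_{6,1}$ and $P_{6,3}$, are
reached through the infinite families.

\section{Main Results and Reduction to Coefficients}\label{sec:main}

Throughout, $p$ is an odd prime and
\[
N:=\frac{p-1}{2}.
\]
Congruences are modulo $p$ unless another modulus is shown. Write
$(a)_k=a(a+1)\cdots(a+k-1)$, and put
\[
c_k:=\frac{(\frac12)_k}{k!}=\frac1{4^k}\binom{2k}{k},
\qquad
\lambda_k:=(-1)^kc_k,
\]
with $c_k:=0$ for $k<0$. Since $N\equiv-\frac12$, we have
\begin{equation}\label{eq:binom}
\lambda_k\equiv\binom Nk\qquad(0\leq k\leq p-1).
\end{equation}
In particular $c_N\equiv(-1)^N$, and $\lambda_{N-k}\equiv\lambda_k$ for
$0\leq k\leq N$. We use the truncated hypergeometric sums
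\[
S_n:=\sum_{k=0}^{N}c_k^n,
\qquad
W_n:=\sum_{k=0}^{N}(4k+1)\lambda_k^n.
\]
The second is the truncation at $N$ of the very-well-poised series
\[
{}_{n+1}F_n\!\left[
\begin{matrix}
\frac12,\frac54,\frac12,\dots,\frac12\\
\frac14,1,\dots,1
\end{matrix};(-1)^n\right].
\]

Let $\Gamma$ be a connected simple $4$-regular graph with $\ell+2$ vertices.
The number $\ell$ is its \emph{loop order}. The graph is \emph{primitive} if
every edge cut with at least two vertices on each side has at least six edges.
Label two vertices $\infty$ and $0$, attach variables $x_1,\dots,x_\ell$ to the
others, and set $x_0=0$. Orient the $2\ell$ edges of $\Gamma-\infty$, and let
$M$ be its signed incidence matrix with the row of the vertex $0$ removed. The
\emph{extended graph permanent} \cite{Crump} is the sequence of residues
\[
g_p(\Gamma):=\operatorname{Perm}(\mathbf 1_{2N\times N}\otimes M)\bmod p,
\]
where $\mathbf 1_{2N\times N}$ is an all-ones matrix. Reversing an edge
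multiplies $g_p(\Gamma)$ by $(-1)^N$. Up to this ambiguity the sequence does not
depend on the choice of $\infty$ and $0$ \cite[\S\S2--3]{Crump}. The identities
in Theorems~\ref{thm:modular} and \ref{thm:families} hold for explicit
orientations, independent of $p$, which are fixed in the proofs.

We consider three families of graphs. Let $C_n(a,b)$ denote the graph on
$\mathbb Z/n\mathbb Z$ in which $i$ is adjacent to $i\pm a$ and $i\pm b$.
\begin{itemize}
\item For $\ell\geq3$, the completed \emph{zigzag} is
$Z_\ell:=C_{\ell+2}(1,2)$.
\item For $m\geq3$, the graph $D_m$ consists of disjoint pairs of vertices
$B_i$, $i\in\mathbb Z/m\mathbb Z$, with all four edges between $B_i$ and
$B_{i+1}$. Taking $B_i=\{i,i+m\}$ shows that $D_m\cong C_{2m}(1,m-1)$. Its loop
order is $2m-2$.
\item For $m\geq2$, the graph $E_m$ consists of disjoint pairs
$B_0=\{a,a'\},B_1,\dots,B_m=\{b,b'\}$, with all four edges between $B_i$ and
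$B_{i+1}$ for $0\leq i<m$, together with the edges $aa'$, $bb'$, $ab$ and
$a'b'$. Its loop order is $2m$.
\end{itemize}
In the notation of Schnetz's census \cite{Schnetz},
\[
P_3=Z_3=K_5,\quad P_4=Z_4=E_2,\quad P_{6,1}=Z_6,\quad
P_{6,3}=E_3,\quad P_{6,4}=D_4=K_{4,4}.
\]
The five-loop graph $P_3^2$ is obtained by gluing two copies of $K_5$ along a
triangle and deleting the edges of that triangle. The relevant newforms, indexed
by weight and level, are
\begin{gather*}
f_{3,16}=\eta(4z)^6,\qquad
f_{4,8}=\eta(2z)^4\eta(4z)^4,\qquad
f_{5,4}=\eta(z)^4\eta(2z)^2\eta(4z)^4,\\
f_{6,4}=\eta(2z)^{12},\qquad
f_{6,8}=\eta(2z)^{12}+32\,\eta(2z)^4\eta(8z)^8.
\end{gather*}
We write $a_p(f)$ for the $p$th Fourier coefficient of $f$. Our first theorem
establishes the identities observed by Crump.

\begin{theorem}\label{thm:modular}
For every odd prime $p$,
\begin{gather*}
g_p(P_3)\equiv-a_p(f_{3,16}),\qquad
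g_p(P_4)\equiv a_p(f_{4,8}),\qquad
g_p(P_3^2)\equiv-a_p(f_{5,4}),\\
g_p(P_{6,1})\equiv g_p(P_{6,4})\equiv a_p(f_{6,4}),\qquad
g_p(P_{6,3})\equiv a_p(f_{6,8}).
\end{gather*}
\end{theorem}

It rests on the following evaluations at arbitrary loop order.

\begin{theorem}\label{thm:families}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] For $\ell\geq3$, the sum $W_{\ell+2}$ is divisible by $p$, and
\[
g_p(Z_\ell)\equiv\frac{(-1)^\ell}{p}\,W_{\ell+2}
=\frac{(-1)^\ell}{p}\sum_{k=0}^{N}(4k+1)\binom{-1/2}{k}^{\ell+2}.
\]
\item[(ii)] For $m\geq3$, one has $g_p(D_m)\equiv g_p(Z_{2m-2})$.
\item[(iii)] For $m\geq2$, one has $g_p(E_m)\equiv S_{2m}$.
\end{enumerate}
\end{theorem}

Part (ii) says that $C_{2m}(1,2)$ and $C_{2m}(1,m-1)$ have the same extended
graph permanent. For $m\geq4$ they are not isomorphic, since only the first
contains a triangle. The cases $m=4$ and $m=5$ are the pairs
$P_{6,1},P_{6,4}$ and $P_{8,1},P_{8,40}$ of the census.

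We work with a coefficient in place of the permanent. Put
\[
F:=\prod_{u\to v}(x_v-x_u),
\]
the product being over the oriented edges of $\Gamma-\infty$. This is a form of
degree $2\ell$, and the orientation affects only its sign. Let
$\langle F^N\rangle$ be the coefficient of $(x_1\cdots x_\ell)^{2N}$ in $F^N$,
and let $\chi$ be the Legendre symbol modulo $p$. Then
\begin{equation}\label{eq:coefficient}
g_p(\Gamma)\equiv(-1)^\ell\langle F^N\rangle
\equiv\sum_{x\in\Fp^\ell}\chi(F(x)).
\end{equation}
This is a variant of the point-count formula in \cite{Crump}. To prove it, attach
a variable $y_{v,j}$ to the $j$th copy of the row $v$. The permanent is the
coefficient of $\prod y_{v,j}$ in $F^N$ after the substitution
$x_v=\sum_jy_{v,j}$. It therefore equals $(2N)!^\ell\langle F^N\rangle$, and
Wilson's theorem gives the first congruence. For the second, note that
$\chi(F)\equiv F^N$. Among monomials of degree $\ell(p-1)$, only
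$(x_1\cdots x_\ell)^{p-1}$ has a nonzero sum over $\Fp^\ell$, and that sum is
$(-1)^\ell$.

The character sum leads to a Galois representation. Let
$A\subset\mathbb P^{\ell-1}$ be the complement of $F=0$ over
$\mathbb Z[\frac12]$, and let $Y\to A$ be the \'etale double cover $w^2=F$.
Define
\[
V_\Gamma:=H_c^{\ell-1}(Y_{\overline\Q},\overline\Q_2)^-,
\]
where the superscript denotes the $(-1)$-eigenspace of $w\mapsto-w$. Let
$\Frob_p$ be a geometric Frobenius element. For a newform $f$ of weight at least
two, let $\rho_f$ be a $2$-adic representation attached to $f$, normalized so
that $\tr\rho_f(\Frob_p)=a_p(f)$ for almost all $p$.

\begin{theorem}\label{thm:galois}
Let $\Gamma$ be primitive of loop order $\ell$. Then $V_\Gamma$ is unramified at
every odd prime $p$, and
\[
\tr(\Frob_p\mid V_\Gamma)\equiv(-1)^\ell g_p(\Gamma)\pmod p
\]
in the ring of algebraic integers. If $\rho_f$ is a composition factor of
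$V_\Gamma$, then $f$ has weight $\ell$ and its level is a power of two. At most
one composition factor is of this form.
\end{theorem}

We now state the known modular results that will be used. For every odd prime,
\begin{equation}\label{eq:inputs}
S_3\equiv a_p(f_{3,16}),\qquad
S_4\equiv a_p(f_{4,8}),\qquad
S_6\equiv a_p(f_{6,8}).
\end{equation}
See \cite{SB,Ahlgren1} for the first congruence and \cite{Kilbourn} for the
second. The third is contained in \cite[Theorem~1.1]{OSZ}, which builds on
\cite{FOP}. Truncation at $p-1$ gives the same residues, by \eqref{eq:binom}.
Ahlgren's point count on a fivefold \cite{Ahlgren2} is equivalent to
\begin{equation}\label{eq:Ahlgren}
\sum_{t\in\Fp}\Bigl(\sum_{z\in\Fp}\chi\bigl(z(z-1)(z-t)\bigr)\Bigr)^4
=2p^3-4p^2-9p-1-a_p(f_{6,4}).
\end{equation}
Finally, $f_{3,16}$ and $f_{5,4}$ are Hecke theta series for $\Q(i)$; see
\cite{Kohler}. Their $p$th coefficients vanish if $p\equiv3\pmod4$. If
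$p=\pi\bar\pi$ with $\pi\equiv1\pmod2$ in $\mathbb Z[i]$, they are
$\pi^2+\bar\pi^2$ and $\pi^4+\bar\pi^4$, respectively. Hence
\begin{equation}\label{eq:CM}
a_p(f_{5,4})\equiv a_p(f_{3,16})^2.
\end{equation}

By \eqref{eq:coefficient}, the main task is to compute $\langle F^N\rangle$ for
the three families. We first evaluate the powers of one operator in
characteristic zero and reduce the result modulo $p$. We then show that adding a
vertex to a zigzag applies this operator once, while adding a pair of vertices
to $D_m$ or $E_m$ applies it twice.

\section{The Funk Operator and a Terminating Series}\label{sec:funk}

The symbol $\Av$ denotes the average over all angles in an expression, each
ranging independently over $[0,2\pi]$. The beta integral gives
\begin{equation}\label{eq:beta}
\Av\bigl[\cos^{2a}\theta\,\sin^{2b}\theta\bigr]
=\frac{(\frac12)_a(\frac12)_b}{(a+b)!},
\end{equation}
and consequently
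\begin{equation}\label{eq:arcsine}
\Av\bigl[(x\cos^2\theta+y\sin^2\theta)^n\bigr]
=\sum_{i=0}^nc_ic_{n-i}\,x^iy^{n-i}.
\end{equation}
Define a linear operator on $\Q[s]$ by
\[
(Rf)(s):=\Av\bigl[f\bigl((1-s)\cos^2\theta\bigr)\bigr].
\]
Since $1-(1-s)\cos^2\theta=s\cos^2\theta+\sin^2\theta$, we obtain
\begin{equation}\label{eq:R-monomials}
Rs^j=c_j(1-s)^j,
\qquad
R^2s^j=\sum_{i=0}^jc_jc_{j-i}c_i\,s^i.
\end{equation}
In particular, $R$ preserves the module $\mathcal M$ of polynomials of degree at
most $N$ with coefficients in $\Zl$. Put
\[
h:=(1-s)^N\in\mathcal M,
\qquad
u_r:=(R^rh)(0)\in\Zl\qquad(r\geq0).
\]

Let $L_n$ be the Legendre polynomial of degree $n$, and set
\begin{equation}\label{eq:Q}
Q_d(s):=L_{2d}(\sqrt s)
=\lambda_d\;{}_2F_1\!\left[
\begin{matrix}-d,\ d+\frac12\\ \frac12\end{matrix};s\right].
\end{equation}
Legendre's product formula states that
\[
\Av\Bigl[L_n\bigl(yy'+\sqrt{1-y^2}\sqrt{1-y'^2}\,\cos\theta\bigr)\Bigr]
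=L_n(y)L_n(y');
\]
see \cite[Chapter~9]{AAR}. Taking $n=2d$ and $y'=0$ gives Funk's eigenvalue
relation
\begin{equation}\label{eq:eigen}
RQ_d=\lambda_dQ_d.
\end{equation}
To expand $h$ in these eigenfunctions, introduce
\[
\lambda_d(t):=(-1)^d\frac{(\frac12+t)_d}{(1-t)_d}.
\]
Thus $\lambda_d(0)=\lambda_d$ and
$\lambda_d(-p/2)=(-1)^d(-N)_d/(N+\frac32)_d$.

\begin{lemma}\label{lem:expansion}
For every $r\geq0$,
\[
R^rh=\frac1{p\,c_N}\sum_{d=0}^N(4d+1)\,\lambda_d^{r+1}\,\lambda_d(-p/2)\,Q_d.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eigen} it suffices to take $r=0$. Orthogonality of the Legendre
polynomials gives $h=\sum_{d=0}^N(4d+1)\mu_dQ_d$, where
\[
\mu_d=\int_0^1(1-y^2)^NL_{2d}(y)\,dy.
\]
We have
\[
\int_0^1(1-y^2)^Ny^{2j}\,dy
=\frac{N!}{(\frac32)_N}\,\frac{(\frac12)_j}{(N+\frac32)_j},
\qquad
\frac{N!}{(\frac32)_N}=\frac1{p\,c_N}.
\]
Integrating \eqref{eq:Q} term by term and applying the Chu--Vandermonde sum, we
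find
\[
\mu_d=\frac{\lambda_d}{p\,c_N}\;
{}_2F_1\!\left[\begin{matrix}-d,\ d+\frac12\\ N+\frac32\end{matrix};1\right]
=\frac{\lambda_d}{p\,c_N}\,\frac{(N+1-d)_d}{(N+\frac32)_d}.
\]
The lemma follows because $(N+1-d)_d=(-1)^d(-N)_d$.
\end{proof}

Define
\[
W_n(t):=\sum_{d=0}^N(4d+1)\,\lambda_d^{n-1}\lambda_d(t).
\]
This is obtained from $W_n=W_n(0)$ by replacing one upper parameter $\frac12$
and one lower parameter $1$ with $\frac12+t$ and $1-t$. The series remains
very-well-poised, and it terminates at $t=-p/2$. Since $Q_d(0)=\lambda_d$,
Lemma~\ref{lem:expansion} gives the exact identity
\begin{equation}\label{eq:exact}
W_{r+3}(-p/2)=p\,c_N\,u_r.
\end{equation}

\section{The Well-Poised Deformation}

Because of the factor $p$ in \eqref{eq:exact}, we must compare $W_n(-p/2)$ with
$W_n$ modulo $p^2$. Their individual terms in general agree only modulo $p$, so
a cancellation is needed.

\begin{lemma}\label{lem:deformation}
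For every $n\geq1$, one has $W_n(-p/2)\equiv W_n\pmod{p^2}$.
\end{lemma}

\begin{proof}
Let $H_k=\sum_{j=1}^k1/j$. For $0\leq j<N$, the numbers $2j+1$ and $2j+2$ are
prime to $p$. Hence, for $0\leq d\leq N$,
\begin{equation}\label{eq:first-order}
\lambda_d(-p/2)
=\lambda_d\prod_{j=0}^{d-1}\frac{1-\frac{p}{2j+1}}{1+\frac{p}{2j+2}}
\equiv\lambda_d\,(1-pH_{2d})\pmod{p^2}.
\end{equation}
It remains to show that
\[
\Sigma:=\sum_{d=0}^N(4d+1)\lambda_d^nH_{2d}\equiv0\pmod p.
\]
Since $H_{p-1}\equiv0$, we have
\[
H_{2(N-d)}=H_{p-1}-\sum_{j=1}^{2d}\frac1{p-j}\equiv H_{2d}.
\]
Also $\lambda_{N-d}\equiv\lambda_d$ and $4(N-d)+1\equiv-(4d+1)$. The substitution
$d\mapsto N-d$ therefore gives $\Sigma\equiv-\Sigma$, and $p$ is odd.
\end{proof}

Combining this with \eqref{eq:exact} and $c_N\equiv(-1)^N$ yields the following.

\begin{proposition}\label{prop:u}
For every $r\geq0$, the sum $W_{r+3}$ is divisible by $p$, and
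\[
(-1)^Nu_r\equiv\frac{W_{r+3}}p\pmod p.
\]
\end{proposition}

\section{The Zigzag Transfer Matrix}

Let $T$ be the matrix with entries
\[
T_{jk}:=c_k\,c_{N-j-k}\qquad(0\leq j,k\leq N).
\]

\begin{lemma}\label{lem:T}
For every $r\geq0$, one has $(T^r)_{00}=u_r$.
\end{lemma}

\begin{proof}
Write $1-(1-s)\cos^2\theta=s+(1-s)\sin^2\theta$. The binomial theorem and
\eqref{eq:beta} give
\[
R\bigl[s^j(1-s)^{N-j}\bigr]
=\sum_{k=0}^{N-j}\binom{N-j}{k}
\frac{(\frac12)_j(\frac12)_{N-j-k}}{(N-k)!}\,s^k(1-s)^{N-k}.
\]
In terms of the polynomials
\[
b_k:=\frac{s^k(1-s)^{N-k}}{(\frac12)_k\,(N-k)!},
\]
this reads $Rb_j=\sum_kT_{jk}b_k$. Hence $R^rb_0=\sum_k(T^r)_{0k}b_k$. Now
$b_0=h/N!$, and $b_k(0)=0$ for $k>0$. Evaluation at $s=0$ proves the lemma.
\end{proof}

Label the vertices of $Z_\ell$ in cyclic order by $0,x_1,\dots,x_\ell,\infty$.
The neighbors of $0$ are $x_1$, $x_2$, $x_\ell$ and $\infty$. We choose the
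orientation so that
\begin{equation}\label{eq:F-Z}
F=-x_1x_2x_\ell\prod_{i=1}^{\ell-1}(x_{i+1}-x_i)
\prod_{i=1}^{\ell-2}(x_{i+2}-x_i).
\end{equation}

\begin{proposition}\label{prop:Z}
For the form \eqref{eq:F-Z}, one has
$\langle F^N\rangle\equiv(-1)^Nu_{\ell-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:binom},
\[
(x_{i+1}-x_i)^N\equiv\sum_{j_i=0}^Nc_{j_i}x_i^{j_i}x_{i+1}^{N-j_i},
\qquad
(x_{i+2}-x_i)^N\equiv\sum_{k_i=0}^Nc_{k_i}x_i^{k_i}x_{i+2}^{N-k_i}.
\]
Put $k_0=k_{\ell-1}=0$. For $1\leq i\leq\ell-1$, exactly $2i-1$ linear factors of
$F$ involve only $x_1,\dots,x_i$. The total degree in these variables of a term
of $F^N$ is therefore
\[
(2i-1)N+k_{i-1}+j_i+k_i.
\]
Since $F^N$ is homogeneous, the term contributes to $\langle F^N\rangle$ exactly
when this degree is $2iN$ for all such $i$. This means that
$j_i=N-k_{i-1}-k_i$. Using $c_0=1$, we obtain
\[
\langle F^N\rangle
\equiv(-1)^N\sum_{k_1,\dots,k_{\ell-2}=0}^N\
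\prod_{i=1}^{\ell-1}c_{k_i}c_{N-k_{i-1}-k_i}
=(-1)^N(T^{\ell-1})_{00}.
\]
Now apply Lemma~\ref{lem:T}.
\end{proof}

\section{The Transfer Across a Pair of Vertices}

The four edges between two pairs $\{u,v\}$ and $\{x,y\}$ contribute the factor
\[
K(u,v;x,y):=(u-x)(u-y)(v-x)(v-y)
\]
to $F$. We show that, modulo $p$ and in a suitable coordinate, $K^N$ is a kernel
for $R^2$. For $f\in\mathcal M$, define the binary form of degree $2N$
\[
\Phi_f(x,y):=(x-y)^{2N}f\!\left(\frac{(x+y)^2}{(x-y)^2}\right).
\]
Since $4^N\equiv1$, we have
\begin{equation}\label{eq:initial}
\Phi_h(x,y)=(-4xy)^N\equiv(-1)^N(xy)^N.
\end{equation}
A monomial in square brackets denotes extraction of its coefficient.

\begin{lemma}\label{lem:pair}
For every $f\in\mathcal M$,
\[
[u^{2N}v^{2N}]\ \Phi_f(u,v)\,K(u,v;x,y)^N\equiv\Phi_{R^2f}(x,y).
\]
\end{lemma}

\begin{proof}
For independent angles $\alpha$ and $\beta$, put
\[
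U:=\frac{x+y}2+\frac{x-y}2\cos\alpha,
\qquad
V:=\frac{x+y}2+\frac{x-y}2\cos\beta.
\]
Thus $U=x\cos^2(\alpha/2)+y\sin^2(\alpha/2)$. For $0\leq n\leq2N$, equations
\eqref{eq:binom} and \eqref{eq:arcsine} give
\begin{align*}
[u^{2N}]\ u^n(u-x)^N(u-y)^N
&=[z^n]\ (1-xz)^N(1-yz)^N\\
&\equiv\sum_{i=0}^nc_ic_{n-i}x^iy^{n-i}=\Av[U^n].
\end{align*}
The same holds for $v$ and $V$. Applying this to each monomial of $\Phi_f$, we
see that the left-hand side of the lemma is congruent to $\Av[\Phi_f(U,V)]$.

By linearity we may take $f=s^j$ with $0\leq j\leq N$, so that
$\Phi_f(U,V)=(U+V)^{2j}(U-V)^{2N-2j}$. The substitution $\alpha=\sigma+\tau$,
$\beta=\sigma-\tau$ is a surjective endomorphism of the torus and so preserves
averages. It gives
\[
U+V=(x+y)+(x-y)\cos\sigma\cos\tau,
\qquad
U-V=-(x-y)\sin\sigma\sin\tau.
\]
Terms with an odd power of $\cos\sigma$ average to zero. By \eqref{eq:beta},
\begin{equation}\label{eq:pair-exact}
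\Av[\Phi_{s^j}(U,V)]
=\sum_{i=0}^j\binom{2j}{2i}
\left(\frac{(\frac12)_{j-i}(\frac12)_{N-j}}{(N-i)!}\right)^{2}\Phi_{s^i}(x,y).
\end{equation}

From $N\equiv-\frac12$ we obtain the congruences between $p$-adic units
\begin{equation}\label{eq:reversal}
(\tfrac12)_N\equiv(-1)^j\,j!\,(\tfrac12)_{N-j},
\qquad
N!\equiv(-1)^i(\tfrac12)_i\,(N-i)!.
\end{equation}
Since $c_N^2\equiv1$ and $(2n)!=4^n(\frac12)_n\,n!$, the coefficient of
$\Phi_{s^i}$ in \eqref{eq:pair-exact} is congruent to
\[
\binom{2j}{2i}\frac{(\frac12)_{j-i}^2(\frac12)_i^2}{j!^2}=c_jc_{j-i}c_i.
\]
By \eqref{eq:R-monomials}, this is the coefficient of $s^i$ in $R^2s^j$.
\end{proof}

For a chain of $n$ pairs, put
\[
G_n:=x_1y_1\prod_{i=1}^{n-1}K(x_i,y_i;x_{i+1},y_{i+1}).
\]
Starting from \eqref{eq:initial} and applying Lemma~\ref{lem:pair} to one pair
at a time, we obtain
\begin{equation}\label{eq:chain}
\Bigl[\prod_{i=1}^{n-1}(x_iy_i)^{2N}\Bigr]\ G_n^N
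\equiv(-1)^N\,\Phi_{R^{2n-2}h}(x_n,y_n).
\end{equation}

\section{Endpoint Evaluations}

In both $D_m$ and $E_m$ we take $B_0=\{0,\infty\}$ and $B_i=\{x_i,y_i\}$ for
$i\neq0$. The two families then differ only in the edges that close the chain.

\subsection{The graph $D_m$}

The last pair is $B_{m-1}$, and both of its vertices are adjacent to $0$. We
choose the orientation so that
\begin{equation}\label{eq:F-D}
F=G_{m-1}\,x_{m-1}y_{m-1}.
\end{equation}

\begin{proposition}\label{prop:D}
For the form \eqref{eq:F-D}, one has $\langle F^N\rangle\equiv(-1)^Nu_{2m-3}$.
\end{proposition}

\begin{proof}
The middle coefficient of a binary form of even degree is its average at
$(x,y)=(e^{i\theta},e^{-i\theta})$. By \eqref{eq:beta} and \eqref{eq:reversal},
\[
[x^Ny^N]\,\Phi_{s^j}
=4^N(-1)^{N-j}\frac{(\frac12)_j(\frac12)_{N-j}}{N!}
\equiv(-1)^Nc_Nc_j\equiv c_j.
\]
As $c_j=(Rs^j)(0)$, it follows that $[x^Ny^N]\,\Phi_f\equiv(Rf)(0)$ for all
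$f\in\mathcal M$. Now \eqref{eq:chain} with $n=m-1$ gives
\[
\langle F^N\rangle
\equiv(-1)^N[x^Ny^N]\,\Phi_{R^{2m-4}h}
\equiv(-1)^N(R^{2m-3}h)(0).\qedhere
\]
\end{proof}

\subsection{The graph $E_m$}

Here $x_m$ and $y_m$ are adjacent, and we take $x_m$ to be adjacent to $0$ and
$y_m$ to $\infty$. We choose the orientation so that
\begin{equation}\label{eq:F-E}
F=G_m\,x_m(x_m-y_m).
\end{equation}
The closing edges will be described by the linear functional
\[
\Lambda(f):=[w^N]\,f\bigl((1+2w)^2\bigr).
\]

\begin{lemma}\label{lem:Lambda}
For $0\leq d\leq N$, the number $(4d+1)\Lambda(Q_d)/p$ is an integer, and
\[
\frac{(4d+1)\Lambda(Q_d)}p\equiv(-1)^N\varepsilon_d,
\qquad
\varepsilon_d:=
\begin{cases}
0,&2d<N,\\
1,&2d=N,\\
2,&2d>N.
\end{cases}
\]
\end{lemma}

\begin{proof}
The expansion $L_n(1+2w)=\sum_k\binom nk\binom{n+k}kw^k$ gives
\[
\Lambda(Q_d)=\binom{2d}N\binom{2d+N}N.
\]
This vanishes for $2d<N$. If $2d=N$, then $4d+1=p$ and
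$\Lambda(Q_d)=\binom{p-1}N\equiv(-1)^N$.

Suppose that $N<2d\leq2N$. Then
\[
(2d-N)\,N!^2\,\Lambda(Q_d)=\prod_{n=2d-N}^{2d+N}n.
\]
The right-hand side is a product of $p$ consecutive positive integers smaller
than $2p$. One of them is $p$, and the others represent the nonzero residues. By
Wilson's theorem the product is congruent to $-p$ modulo $p^2$. The claim follows
because $2d-N$ is prime to $p$, $4d+1\equiv2(2d-N)$, and
$N!^2\equiv-(-1)^N$.
\end{proof}

\begin{proposition}\label{prop:E}
For the form \eqref{eq:F-E}, one has $\langle F^N\rangle\equiv S_{2m}$.
\end{proposition}

\begin{proof}
Put $f:=R^{2m-2}h\in\mathcal M$. By \eqref{eq:chain} and homogeneity,
\[
\langle F^N\rangle
\equiv[x^Ny^{2N}]\ (y-x)^N\Phi_f(x,y)
=[z^N]\ (1-z)^{3N}f\!\left(\frac{(1+z)^2}{(1-z)^2}\right).
\]
We have $3N=p+N-1$ and $(1-z)^p\equiv1-z^p$. Since $N<p$, the exponent $3N$ may
be replaced by $N-1$ without changing this coefficient modulo $p$. The
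substitution $w=z/(1-z)$ then gives
\[
\langle F^N\rangle
\equiv\operatorname*{Res}_{z=0}
f\!\left(\frac{(1+z)^2}{(1-z)^2}\right)\frac{(1-z)^{N-1}\,dz}{z^{N+1}}
=\operatorname*{Res}_{w=0}f\bigl((1+2w)^2\bigr)\frac{dw}{w^{N+1}}
=\Lambda(f).
\]
By Lemmas~\ref{lem:expansion} and \ref{lem:Lambda}, together with
\eqref{eq:first-order},
\[
\Lambda(f)
=\frac1{c_N}\sum_{d=0}^N\lambda_d^{2m-1}\lambda_d(-p/2)\,
\frac{(4d+1)\Lambda(Q_d)}p
\equiv\sum_{d=0}^N\varepsilon_d\lambda_d^{2m}.
\]
Finally, $\varepsilon_d+\varepsilon_{N-d}=2$ and
$\lambda_{N-d}\equiv\lambda_d$. The last sum is therefore congruent to
$\sum_{d=0}^N\lambda_d^{2m}=S_{2m}$.
\end{proof}

\section{Weights and Levels}

This section proves Theorem~\ref{thm:galois} and does not use the preceding
calculations. Put $e:=\ell-1$. Let $\mathcal L$ be the rank-one sheaf on $A$
defined by the double cover $Y\to A$, and write
\[
V^i:=H_c^i(Y_{\overline\Q},\overline\Q_2)^-=H_c^i(A_{\overline\Q},\mathcal L).
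\]
Thus $V_\Gamma=V^e$.

\subsection{Ramification and traces}

Stratify $A$ according to which of $x_0,x_1,\dots,x_\ell$ coincide. A stratum on
which they take $n-1$ distinct values is isomorphic to the moduli space
$M_{0,n}$. This is the complement of a relative normal crossings divisor in a
smooth proper scheme over $\mathbb Z[\frac12]$ \cite{Knudsen}. The sheaf
$\mathcal L$ has order two, so it is tamely ramified along that divisor. In this
situation the higher direct images with compact support are lisse on the base
\cite[\S4.7]{Katz}. Kernels, cokernels and extensions of lisse sheaves are lisse,
so the excision sequences give the same conclusion for $A$. Hence each $V^i$ is
unramified at every odd $p$ and is identified with
$H^i_c(A_{\overline{\mathbb F}_p},\mathcal L)$.

The trace formula and \eqref{eq:coefficient} now give
\[
\sum_i(-1)^i\tr(\Frob_p\mid V^i)
=\frac1{p-1}\sum_{x\in\Fp^\ell}\chi(F(x))\equiv-g_p(\Gamma).
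\]
Since $Y$ is smooth and affine of relative dimension $e$, we have $V^i=0$ for
$i<e$. By Deligne's integrality theorem \cite[Expos\'e~XXI, \S5]{SGA7}, the
eigenvalues of $\Frob_p$ on $V^i$ are algebraic integers, and for $i>e$ they are
divisible by $p^{i-e}$. Only $i=e$ survives modulo $p$, which proves the trace
congruence.

Suppose that $\rho_f$ is a composition factor of $V_\Gamma$. By Carayol's theorem
\cite{Carayol}, the odd part of the level of $f$ equals the conductor of $\rho_f$
away from $2$. The level is therefore a power of two.

\subsection{The extreme Hodge numbers}

Let $h^{a,b}$ denote the Hodge numbers of the mixed Hodge structure
$H_c^e(Y(\mathbb C))^-$.

\begin{lemma}\label{lem:hodge}
One has $h^{0,e}=1$, and $h^{0,b}=0$ for $b\neq e$.
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\overline Y$ of $Y_\Q$ with simple
normal crossings boundary, such that the involution and the map to $\mathbb P^e$
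extend. By \cite{Deligne}, the space $\Fil^eH^e(Y(\mathbb C),\mathbb C)$ consists
of the $e$-forms on $\overline Y_{\mathbb C}$ with logarithmic poles along the
boundary.

Let $\Omega=\sum_i(-1)^ix_i\,dx_1\wedge\cdots\widehat{dx_i}\cdots\wedge dx_\ell$
and $\omega=\Omega/w$. Every anti-invariant regular $e$-form on $Y_{\mathbb C}$
is $\psi\omega$ for a regular function $\psi$ on $A_{\mathbb C}$. The linear
factors of $F$ are pairwise nonproportional, because $\Gamma$ is simple. Near a
general point of one of the corresponding hyperplanes, with local equation $z=0$,
the double cover is given by $z=\zeta^2$. If $\psi$ has order $a$ along the
hyperplane, then $\psi\omega$ has order $2a$ along $\zeta=0$, since
$z^a\,dz/\sqrt z=2\zeta^{2a}\,d\zeta$. A logarithmic form must therefore have
$a\geq0$. Thus $\psi$ is regular on $\mathbb P^e$ and is constant.

We next show that $\omega$ is square integrable. The log canonical threshold of a
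reduced hyperplane arrangement at a point is the minimum of $c/\nu$ over the
flats through that point, where $c$ is the codimension of the flat and $\nu$ is
the number of hyperplanes containing it \cite{Mustata}. Square integrability
means that this threshold exceeds $\frac12$ everywhere, so we need $\nu<2c$.

A nonempty proper flat in $\mathbb P^e$ corresponds to a partition of the
vertices of $\Gamma-\infty$ into at least two blocks $S$, not all singletons.
Here $c=\sum_S(|S|-1)$, and $\nu$ is the number of edges lying within blocks. If
$|S|\geq2$, then $S$ and its complement in $\Gamma$ both have at least two
vertices. By primitivity, at least six edges leave $S$, so $S$ contains at most
$(4|S|-6)/2<2(|S|-1)$ edges. Hence $\nu<2c$.

A square integrable holomorphic form of top degree extends holomorphically to
$\overline Y_{\mathbb C}$. Thus $\Fil^eH^e(Y(\mathbb C),\mathbb C)^-$ is the line
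spanned by $\omega$, and it has type $(e,0)$. Poincar\'e duality exchanges type
$(a,b)$ in $H^e$ with type $(e-a,e-b)$ in $H^e_c$, which gives the lemma.
\end{proof}

The weight spectral sequence computes $\operatorname{gr}^W_jV_\Gamma$ from the
groups $H^j$ of $\overline Y$ and of its closed boundary strata, with the
restriction maps between them. These varieties are smooth and projective over
$\Q$. Hence $\operatorname{gr}^W_jV_\Gamma$ is pure of weight $j$, and by the
functorial comparison theorem of Faltings \cite{Faltings} it is Hodge--Tate at
$2$, the weight $a$ having multiplicity $h^{a,j-a}$. Here the cyclotomic
character has Hodge--Tate weight $-1$.

If $f$ has weight $k$, then $\rho_f$ is irreducible and pure of weight $k-1$,
with Hodge--Tate weights $0$ and $k-1$. Each occurrence of $\rho_f$ in $V_\Gamma$
thus contributes $1$ to $h^{0,k-1}$. By Lemma~\ref{lem:hodge}, there is at most
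one such occurrence among all newforms, and for it $k=e+1=\ell$. This proves
Theorem~\ref{thm:galois}.

\section{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Part (i) follows from \eqref{eq:coefficient} and
Propositions~\ref{prop:u} and \ref{prop:Z}. For $\ell=2m-2$,
Propositions~\ref{prop:Z} and \ref{prop:D} give the same value
$(-1)^Nu_{2m-3}$, which proves (ii). Part (iii) follows from
Proposition~\ref{prop:E}, since $E_m$ has even loop order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
The identities for $P_4=E_2$ and $P_{6,3}=E_3$ follow from
Theorem~\ref{thm:families}(iii) and \eqref{eq:inputs}.

For $P_3=Z_3$, Proposition~\ref{prop:Z} and Lemma~\ref{lem:T} give
\[
g_p(P_3)\equiv-(-1)^N\sum_{k=0}^Nc_kc_{N-k}^2
\equiv-(-1)^NS_3\equiv-a_p(f_{3,16}).
\]
The last step uses the vanishing of $a_p(f_{3,16})$ for odd $N$.

For $P_3^2$, label the three glued vertices $0$, $\infty$ and $t$. We may take
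\[
F=J(x_1,y_1,t)\,J(x_2,y_2,t),
\qquad
J(x,y,t):=xy(x-t)(y-t)(y-x).
\]
By homogeneity, $[x^{2N}y^{2N}]\,J^N=\gamma t^N$ for an integer $\gamma$, so
$\langle F^N\rangle=\gamma^2$. The form attached to $K_5$ is $\pm tJ$, whence
$\gamma\equiv\pm g_p(P_3)$. Since the loop order is five, \eqref{eq:CM} gives
\[
g_p(P_3^2)\equiv-a_p(f_{3,16})^2\equiv-a_p(f_{5,4}).
\]

For $P_{6,4}=D_4$, the form \eqref{eq:F-D} is
\[
F=\prod_{z\in\{x_1,y_1,x_3,y_3\}}z(z-x_2)(z-y_2).
\]
Put $\kappa(x,y):=\sum_{z\in\Fp}\chi(z(z-x)(z-y))$. Then
$\kappa(x,y)=\chi(x)\kappa(1,y/x)$ for $x\neq0$, while $\kappa(0,0)=0$ and
$\kappa(0,y)=-\chi(-y)$ for $y\neq0$. By \eqref{eq:coefficient} and
\eqref{eq:Ahlgren},
\[
g_p(P_{6,4})\equiv\sum_{x,y\in\Fp}\kappa(x,y)^4
=(p-1)\Bigl(1+\sum_{t\in\Fp}\kappa(1,t)^4\Bigr)\equiv a_p(f_{6,4}).
\]
Theorem~\ref{thm:families}(ii) with $m=4$ transfers this identity to
$P_{6,1}=Z_6$.
\end{proof}

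\section{Concluding Remarks}

Crump conjectured that graphs with equal periods have equal extended graph
permanents, and noted that the converse appeared to fail \cite{Crump}. The
periods of $P_{6,1}$ and $P_{6,4}$ are approximately $168.3$ and $71.5$
\cite{Schnetz}, so Theorem~\ref{thm:families}(ii) proves that the converse is
false. The coincidence comes from Lemma~\ref{lem:pair}: modulo $p$, one layer of
$D_m$ acts as the square of one layer of the zigzag. We do not address Crump's
conjecture itself, or the coincidences in his tables that lie outside our
families.

Theorem~\ref{thm:galois} determines the weight and the possible levels of any
newform that occurs in $V_\Gamma$. We have not shown that a congruence between
$g_p(\Gamma)$ and $a_p(f)$ at all primes forces $f$ to occur there. It would be
interesting to know whether it does, and to classify the primitive graphs for
which $V_\Gamma$ has a modular composition factor.

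\end{document}
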